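# Strong-stability-preserving perturbed Runge–Kutta methods of every order with arbitrarily large step sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implicit $s$-stage Runge–Kutta method of order at least two has strong-stability-preserving (SSP) coefficient at most $2s$. With a downwind operator, families with unbounded SSP coefficient are known for orders two and three. We construct such a family for every order $p$, with $p$ stages and stage order $p$. We then determine how much downwinding a large step requires. If the downwind weights of a method sum to $\omega$, its SSP coefficient is at most $2s(1+\omega)$. For every $\omega>0$ and every order, this bound is asymptotically attained as $s\to\infty$. Operators with different forward Euler conditions are also treated.

## 1 Introduction

Consider an initial value problem
$$u'(t)=F(u(t)),\qquad u(t_0)=u_0\in\mathbb R^d,$$
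whose solution does not increase some convex functional $\|\cdot\|$. The standard example is an upwind semi-discretization of a conservation law. In that case a downwind approximation $\widetilde F$ of the same differential operator is also available. We assume that, for all $u\in\mathbb R^d$,
$$
\begin{aligned}
\|u+\Delta t\,F(u)\|&\le\|u\|, &&0\le\Delta t\le\Delta t_{\rm FE},\\
\|u-\Delta t\,\widetilde F(u)\|&\le\|u\|, &&0\le\Delta t\le\widetilde{\Delta t}_{\rm FE},
\end{aligned}\tag{1.1}
$$
and we put $y=\Delta t_{\rm FE}/\widetilde{\Delta t}_{\rm FE}\in(0,\infty)$. A method with SSP coefficient $\mathcal C$ guarantees $\|u_{n+1}\|\le\|u_n\|$ for $\Delta t\le\mathcal C\,\Delta t_{\rm FE}$.

Runge–Kutta methods that use only $F$ are severely limited, even if they are implicit. An infinite SSP coefficient restricts the order to one [15], and a positive one restricts it to six [12, 13]. Ketcheson, Macdonald and Gottlieb [12] conjectured that $\mathcal C\le2s$ for $s$-stage methods of order at least two. This was recently proved by Weng, Yu and Zhu [17] and by Gottlieb et al. [3].

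An $s$-stage *perturbed* Runge–Kutta method uses both operators [8, 9, 14]:
$$
Y_i=u_n+\Delta t\sum_{j=1}^s\bigl(K_{ij}F(Y_j)-\widetilde K_{ij}\widetilde F(Y_j)\bigr),\quad 1\le i\le s+1,\qquad u_{n+1}=Y_{s+1}.\tag{1.2}
$$
Setting $\widetilde F=F$ gives the *underlying method*, with coefficients $A=K-\widetilde K$. As usual, the order and stage order of (1.2) are those of the underlying method. Relative to that method, the formula for $u_{n+1}$ has the extra term $\Delta t\sum_j\widetilde K_{s+1,j}(F-\widetilde F)(Y_j)$, which for conservation laws is a numerical dissipation. We measure it by the *downwind weight*
$$\omega=\sum_{j=1}^s\widetilde K_{s+1,j}.$$

Ketcheson [11] showed that downwinding leaves in place the bound $\mathcal C\le s$ for explicit Runge–Kutta methods, and the bound $\mathcal C\le2$ for linear multistep methods of order above one. However, he found a family of implicit second-order Runge–Kutta methods in which $\mathcal C$ is unbounded. Hadjimichael [5] found a three-stage, third-order family. To our knowledge, it has remained open whether such families exist for any higher order, and what replaces the bound $2s$.

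In this work we answer both questions. For every $p$ and $y$ we give explicit formulas for $p$-stage methods of order $p$ with any prescribed SSP coefficient. For $y=1$ we prove
$$\mathcal C\le2s(1+\omega),\tag{1.3}$$
whose case $\omega=0$ is the theorem of [3, 17]. We also show that, for each $\omega>0$, methods of any prescribed order attain (1.3) up to a factor $1-O(s^{-1/2})$.

Our approach comes from the analysis of perturbed multistep methods by Hadjimichael and Ketcheson [6]. They keep the two conditions (1.1) separate, and express the order conditions by saying that a target vector is a convex combination of vectors representing upwind and downwind Euler steps. In the proof of their Theorem 2.3, they use the fact that a positive combination of spanning vectors survives a small change of the SSP coefficient. We apply this idea to the Runge–Kutta order conditions, perturbing from $\mathcal C=\infty$. The upper bounds use the connection with Markov chains found in [3, 17], extended to rewards of both signs.

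Section 2 contains the $p$-stage methods and the upper bounds. Section 3 proves asymptotic sharpness and gives an application to two-derivative methods. Section 4 lists what remains open.

## 2 Monotonicity-preserving perturbed Runge–Kutta methods

We begin with a variant of the family in [11].

**Example 2.1.** For $r>0$, let $u_{n+1}=Y_1$, where $Y_2=Y_1+\frac{\Delta t}{r}F(Y_1)$ and
$$\Bigl(1+r+\frac{r^2}2\Bigr)Y_1=u_n+r\Bigl(Y_1+\frac{\Delta t}rF(Y_1)\Bigr)+\frac{r^2}2\Bigl(Y_2-\frac{\Delta t}r\widetilde F(Y_2)\Bigr).$$
Each stage is a convex combination of $u_n$ and Euler steps of length $\Delta t/r$. The underlying method has weights $(1+r/2,\,-r/2)$ and abscissas $(1,\,1+1/r)$, so it has order two for every $r$. The downwind weight is $r/2$.

We append a zero column to $K$ and $\widetilde K$ to make them square, and write $\mathbf 1$ for the vector of ones. Inequalities are componentwise.

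**Definition 2.1.** Let $r,\tilde r>0$. Method (1.2) is *SSP with coefficients* $(r,\tilde r)$ if $M=I+rK+\tilde r\widetilde K$ is invertible and
$$v=M^{-1}\mathbf 1\ge0,\qquad P=rM^{-1}K\ge0,\qquad\widetilde P=\tilde rM^{-1}\widetilde K\ge0.$$

Put $Q=P+\widetilde P=I-M^{-1}$. Then $v+Q\mathbf 1=\mathbf 1$, and (1.2) is equivalent to
$$
Y_i=v_iu_n+\sum_jP_{ij}\Bigl(Y_j+\frac{\Delta t}rF(Y_j)\Bigr)+\sum_j\widetilde P_{ij}\Bigl(Y_j-\frac{\Delta t}{\tilde r}\widetilde F(Y_j)\Bigr).\tag{2.1}
$$
Since $Q$ is substochastic and $I-Q$ is invertible, the spectral radius of $Q$ is less than one. Hence $M=\sum_{k\ge0}Q^k\ge0$.

Conversely, convex combinations of the form (2.1) define an SSP method whenever $I-Q$ is invertible. This holds if each index leads, through positive entries of $Q$, to an index with $v_i>0$. The underlying method is determined by
$$(I-Q)A=P/r-\widetilde P/\tilde r.\tag{2.2}$$

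The next result is standard [8, 9].

**Theorem 2.1.** *Let (1.1) hold and let (1.2) be SSP with coefficients $(r,\tilde r)$. If $\Delta t\le\min\{r\,\Delta t_{\rm FE},\ \tilde r\,\widetilde{\Delta t}_{\rm FE}\}$, then every solution of (1.2) satisfies $\|Y_i\|\le\|u_n\|$ for $1\le i\le s+1$.*

*Proof.* By (2.1) and convexity, the vector $x=(\|Y_i\|)_i$ satisfies $(I-Q)x\le\|u_n\|v$. Multiply by $M\ge0$. ∎

**Remark 2.1.** If $F,\widetilde F$ are continuous and $\{u:\|u\|\le\|u_n\|\}$ is bounded, then a solution exists under the same step-size restriction. This follows from Brouwer's theorem applied to (2.1).

**Remark 2.2.** The SSP property persists if $\tilde r$ is replaced by $\theta\tilde r$ with $0<\theta<1$. To see this, write each downwind step in (2.1) as a convex combination of $Y_j$ and a step of length $\Delta t/(\theta\tilde r)$, and multiply the system by $(I-(1-\theta)\widetilde P)^{-1}\ge0$.

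As in [6], we balance the two restrictions in Theorem 2.1 by taking $\tilde r=yr$ from now on. We also write
$$\kappa=1+1/y.$$

**Definition 2.2.** Let $\mathcal C_{s,p}(y)$ be the supremum of those $r$ for which some method (1.2), with at most $s$ stages and order at least $p$, is SSP with coefficients $(r,yr)$. Let $\mathcal C_{s,p}(y,\omega)$ be the same supremum over methods with downwind weight at most $\omega$. An empty supremum is zero.

### 2.1 Methods with arbitrarily large SSP coefficients

The two stages in Example 2.1 are close to each other. This suggests using collocation at clustered nodes.

**Theorem 2.2.** *Let $p\ge2$, $y>0$ and $r\ge1$. There is a $p$-stage method (1.2), of order $p$ and stage order $p$, that is SSP with coefficients $(r,yr)$. Its downwind weight is at most $Cr^{p-1}$, where $C$ depends only on $p$ and $y$. In particular,*
$$\mathcal C_{s,p}(y)=\infty\qquad\text{for all }s\ge p.$$

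*Proof.* Let $\rho=\max\{r,\tilde r\}$ and $\delta=1/(4p\rho)$. Choose $c_1<\dots<c_p$ in $[1-\delta,1]$ so as to maximize the Vandermonde determinant; these are the Lobatto points. The Lagrange basis polynomials $\ell_j$ are ratios of Vandermonde determinants, so $|\ell_j|\le1$ on $[1-\delta,1]$. With $c_{p+1}=1$, define
$$A_{ij}=\int_0^{c_i}\ell_j(x)\,dx,\qquad\bar a_j=\frac1p\sum_{i=1}^pA_{ij},\qquad\theta=\frac{\delta}{\max_j|\bar a_j|},$$
for $1\le i\le p+1$ and $1\le j\le p$. The matrix $A$ defines a collocation method, which has order and stage order $p$.

Since $\sum_j\bar a_j$ is the mean of $c_1,\dots,c_p$, it is at least $1/2$. Thus $\theta\le2p\delta\le1/2$. Moreover, $A_{ij}-\bar a_j$ is an average of integrals of $\ell_j$ between points of $[1-\delta,1]$, so $|A_{ij}-\bar a_j|\le\delta$. Therefore the numbers
$$B_{ij}=A_{ij}-(1-\theta)\bar a_j,\qquad w=\frac{1-\theta}p$$
satisfy $|B_{ij}|\le2\delta\le w/\rho$. It follows that
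$$v_i=\theta,\qquad P_{ij}=\frac{r\,(w+\tilde rB_{ij})}{r+\tilde r},\qquad\widetilde P_{ij}=\frac{\tilde r\,(w-rB_{ij})}{r+\tilde r}$$
are non-negative.

We have $Q_{ij}=w$ for $j\le p$, and so $Q\mathbf 1=(1-\theta)\mathbf 1$. Hence (2.1) defines an SSP method. Also,
$$P/r-\widetilde P/\tilde r=B=(I-Q)A,$$
so by (2.2) its underlying method is the collocation method.

Finally, $\tilde r\widetilde K\mathbf 1=M\widetilde P\mathbf 1\le M\mathbf 1=\mathbf 1/\theta$. The gaps between the nodes are fixed multiples of $\delta$, so $|\ell_j|=O(\delta^{1-p})$ on $[0,1]$. Thus $1/\theta=O(r^p)$ and $\omega\le1/(\theta\tilde r)=O(r^{p-1})$. ∎

**Remark 2.3.** The coefficients of these methods grow with $r$, but their truncation errors stay bounded. All nodes lie in $[0,1]$, so the interpolation error formula bounds the residual of a smooth solution in each collocation equation by $\Delta t^{p+1}\max|u^{(p+1)}|/p!$.

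**Remark 2.4.** Stage order $p\ge2$ cannot be obtained with fewer stages. Suppose there were only $m<p$ distinct abscissas. Then $\int_0^x\prod_{j=1}^m(t-c_j)\,dt$ would vanish at $0$ and have a double zero at each $c_j$. This forces $m=1$ and $c_1=0$, which excludes order two.

### 2.2 Bounds in terms of the downwind weight

We associate with (2.1) a Markov chain that starts in state $s+1$. From state $i$ it does one of three things:

- with probability $P_{ij}$, it moves to $j$ and collects the reward $1$;
- with probability $\widetilde P_{ij}$, it moves to $j$ and collects the reward $-1/y$;
- with probability $v_i$, it stops without reward.

The number of transitions has geometric tails, and only the states $1,\dots,s$ can be entered. Let $\xi_1,\xi_2,\dots$ be the rewards and let $X$ be their sum.

The following lemma is proved in Appendix A. When all rewards equal one, it reduces to Telek's discrete version [16] of the Aldous–Shepp inequality [1].

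**Lemma 2.1.** *Let $\eta=1$ if $1/y$ is an integer, and $\eta=0$ otherwise. Then $\operatorname{Var}X\ge\psi(\mathbb EX)$, where*
$$\psi(x)=\frac{(x-s)_+^2}s+\eta\,(x-s)_+ .$$

**Theorem 2.3.** *For $p\ge2$, $y>0$ and $\omega\ge0$,*
$$\mathcal C_{s,p}(y,\omega)\le s(3+\kappa\omega).$$
*If $1/y$ is an integer, then $\mathcal C_{s,p}(y,\omega)\le s(2+\kappa\omega)$. In particular, $\mathcal C_{s,p}(1,\omega)\le2s(1+\omega)$.*

*Proof.* Consider an $s$-stage method of order at least two, with SSP coefficients $(r,yr)$ and downwind weight $\omega$. By (2.2),
$$\sum_{k\ge0}Q^k(P-\widetilde P/y)=rA.$$
The Markov property and the first two order conditions give
$$\mathbb EX=r(A\mathbf 1)_{s+1}=r,\qquad\mathbb E\sum_{k<l}\xi_k\xi_l=r^2(A^2\mathbf 1)_{s+1}=\frac{r^2}2 .$$
The expected numbers of upwind and downwind transitions are
$$(MP\mathbf 1)_{s+1}=r(1+\omega),\qquad(M\widetilde P\mathbf 1)_{s+1}=yr\omega.\tag{2.3}$$
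Consequently,
$$\operatorname{Var}X=\mathbb E\sum_k\xi_k^2=r(1+\kappa\omega).$$

There is nothing to prove if $r\le s$. If $r>s$, then $\psi(r)=r^2/s-r$ for $\eta=1$, and $\psi(r)\ge r^2/s-2r$ for $\eta=0$. Apply Lemma 2.1 and divide by $r$. ∎

Thus, for a fixed number of stages, $\omega$ grows at least linearly in $r$. The faster growth in Theorem 2.2 is forced by the stage order.

**Theorem 2.4.** *Let an $s$-stage method of stage order $q\ge2$ be SSP with coefficients $(r,yr)$. Then $1+\omega\ge c\,r^{q-1}$, where $c>0$ depends only on $s$, $q$ and $y$.*

*Proof.* Assign to state $i$ the level $c_i=(A\mathbf 1)_i$, and regard stopping as a transition to level $0$. For a transition, let $\Delta$ be the decrease in level and let $\varepsilon$ be the reward divided by $r$. By (2.3),
$$H:=\mathbb E\sum|\varepsilon|^q=r^{1-q}\bigl(1+\omega+\omega y^{1-q}\bigr).$$
It suffices to bound $H$ from below in terms of $s$ and $q$.

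Stage order $q$ means that $g(c_i)=g(0)+\sum_jA_{ij}g'(c_j)$ for all $i\le s+1$ and all polynomials $g$ of degree at most $q$. Multiplying by $I-Q$ gives
$$g(c_i)=v_ig(0)+\sum_jP_{ij}\Bigl(g(c_j)+\frac{g'(c_j)}r\Bigr)+\sum_j\widetilde P_{ij}\Bigl(g(c_j)-\frac{g'(c_j)}{\tilde r}\Bigr).$$
The choice $g(x)=(c_i-x)^q$ shows that $\Delta^q-q\varepsilon\Delta^{q-1}$ has mean zero for a transition out of $i$.

Let $D_i$ and $U_i$ be the expected sums of $\Delta_+^q$ and of $(-\Delta)_+^q$ over all transitions out of $i$. Young's inequality gives $q|\varepsilon||\Delta|^{q-1}\le\frac12|\Delta|^q+C_q|\varepsilon|^q$. Hence $D_i-U_i\le\frac12(D_i+U_i)+C_qH$, that is,
$$D_i\le3U_i+2C_qH.\tag{2.4}$$

Consider a part of a trajectory that starts at a level $x$ and ends on first reaching a level at most $x'$, where $x'<x$. At most $s+1$ of its transitions reach a new lowest level, and their decreases sum to at least $x-x'$. By Hölder's inequality, along this part
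$$\sum\Delta_+^q\ge(s+1)^{1-q}(x-x')^q.\tag{2.5}$$

If $c_i>0$, every upward transition out of $i$ is followed by such a descent with $x'=c_i$. These descents are disjoint, and their transitions start above $c_i$. Therefore
$$U_i\le(s+1)^{q-1}\sum_{j:\,c_j>c_i}D_j.$$
Together with (2.4), induction from the highest level downwards gives $\sum_{c_i>0}D_i\le C_{s,q}H$. On the other hand, (2.5) with $x=1$ and $x'=0$ shows that this sum is at least $(s+1)^{1-q}$. ∎

## 3 Asymptotically optimal SSP perturbed Runge–Kutta methods

We now drop the requirement of high stage order and show that Theorem 2.3 is asymptotically sharp for every order. For this we write all the order conditions as a single vector equation.

Let $V$ be the space of real vectors indexed by the rooted trees $t$ with $|t|\le p$ vertices. Denote the unit vectors by $e_t$, and write $e_1,e_2$ for those of the trees with one and two vertices. Consider Butcher's system $z'=\Phi(z)$ on $V$, where
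$$\Phi(z)_t=z_{t_1}\cdots z_{t_k}\qquad\text{for }t=[t_1,\dots,t_k],$$
and the empty product is one. The system is triangular, so the stage equations of any Runge–Kutta method have a unique solution.

One step of length one from $z=0$ gives the vector $a\in V$ of elementary weights, which we call the *weight vector* of the method. The method has order at least $p$ if and only if $a=a^*$, where $a^*$ is the exact solution at time one. The weight vector of a perturbed method is that of its underlying method. In this section methods need not be consistent.

We use the following standard facts about the Butcher group; see [2] and [7, Sections III.1 and IX.9].

**(B1)** Let $E_t$ be the elementary differentials of $\Phi$, and let $\sigma(t)$ be the symmetry coefficients. Then $E_t(0)=\sigma(t)e_t$, and $E_t$ is constant if $|t|=p$. One step of a method with weight vector $a$ is the map
$$T_a(z)=z+\sum_t\frac{a_t}{\sigma(t)}E_t(z).$$
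The product $a\circ b=T_a(b)$ describes composition of methods. It is affine in $a$, and it makes $V$ a nilpotent Lie group with identity $0$.

**(B2)** The exponential map $\exp:V\to V$ of this group is a polynomial bijection with polynomial inverse $\log$, and $a^*=\exp(e_1)$. The difference $\exp(x)_t-x_t$ is $O(|x|^2)$ near zero and depends only on components of order less than $|t|$. For bounded $x,x'$,
$$\log(\exp x\circ\exp x')=x+x'+O(|x||x'|).$$

**(B3)** For $h>0$, the dilation $(\delta_ha)_t=h^{|t|}a_t$ is an automorphism that commutes with $\exp$.

As $r\to\infty$, the underlying method of Example 2.1 tends to $Y=u_n+\Delta tF(Y)-\frac12\Delta t^2F'(Y)F(Y)$. We first study limits of this kind. For $\alpha\in\mathbb R$ and $\beta\ge0$, let $J_{\alpha,\beta}(a)$ be the solution $z$ of
$$z=a+\alpha\,\Phi(z)-\beta\,\Phi'(z)\Phi(z).$$
Equivalently, $J_{\alpha,\beta}(a)=(-\alpha e_1+\beta e_2)^{-1}\circ a$, where the inverse is taken in the group.

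**Definition 3.1.** Let $\mathcal S$ be the set of vectors obtained from $0$ by finitely many convex combinations and applications of the maps $J_{\alpha,\beta}$.

**Theorem 3.1.** *For every $p\ge1$ we have $\mathcal S=V$.*

*Proof.* For $b\in\mathcal S$, the set $\{a:a\circ b\in\mathcal S\}$ contains $0$, is convex, and is invariant under each $J_{\alpha,\beta}$. Hence $\mathcal S$ is closed under products. It is invariant under dilations, because $\delta_hJ_{\alpha,\beta}=J_{h\alpha,h^2\beta}\,\delta_h$. The closure $\overline{\mathcal S}$ inherits all these properties. A dense convex subset of $V$ is all of $V$, so it suffices to prove $\overline{\mathcal S}=V$.

We use induction on $p$. For $p=1$ we have $J_{\alpha,0}(0)=\alpha$. Let $p\ge2$, and write $V=V_0\times V_1$, where $V_1$ contains the components of order $p$. By triangularity and the induction hypothesis, $\mathcal S$ projects onto $V_0$.

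*Step 1: $\exp(x,0)\in\overline{\mathcal S}$ for every $x\in V_0$.* This is a saturation argument of the kind used in geometric control [10]. Let $\nu=\dim V_0$. For each $t$ with $|t|<p$, choose $a^t\in\mathcal S$ whose projection is $\nu x_te_t$. Dilate $a^t$ by $h=N^{-1/|t|}$ and average over $t$. This gives an element of $\mathcal S$ of the form $(x,0)/N+o(1/N)$ as $N\to\infty$. Its $N$th power tends to $\exp(x,0)$.

*Step 2: a convex polynomial.* By (B2), the vectors $\exp(x,0)$ form the graph $\{(z,G(z)):z\in V_0\}$ of a polynomial map $G$. By (B3), $G(\delta_hz)=h^pG(z)$. Both $\exp(x,0)$ and its inverse $\exp(-x,0)$ lie in $\overline{\mathcal S}$. Since $(z,w)=(0,w-G(z))\circ(z,G(z))$ by (B1), we obtain
$$(z,w)\in\overline{\mathcal S}\iff w-G(z)\in W,\qquad W:=\{w:(0,w)\in\overline{\mathcal S}\}.$$

The set $W$ is a closed convex cone, and we must show that $W=V_1$. Suppose not. Then some linear functional $\lambda\ne0$ on $V_1$ is non-negative on $W$. With $\Lambda(z)=\lambda(G(z))$, we have
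$$\lambda(w)\ge\Lambda(z)\qquad\text{for all }(z,w)\in\overline{\mathcal S}.\tag{3.1}$$
Applying (3.1) to convex combinations of points on the graph shows that the polynomial $\Lambda$ is convex. It has no constant or linear terms, because $\Lambda(\delta_hz)=h^p\Lambda(z)$ and all its variables have order less than $p$. Thus $\Lambda\ge0=\Lambda(0)$.

*Step 3: $\nabla\Lambda$ is constant along solutions.* Write $\Phi(z,w)=(\varphi(z),\chi(z))$ and $f(z)=\lambda(\chi(z))$. Apply (3.1) to $J_{\alpha,\beta}(z,G(z))$ and expand for small $\alpha,\beta$:
$$\alpha\,(f-\nabla\Lambda\cdot\varphi)-\beta\,(\nabla f\cdot\varphi-\nabla\Lambda\cdot\varphi'\varphi)+O(\alpha^2+\beta^2)\ge0.$$
Taking $\beta=0$ and both signs of $\alpha$ gives
$$f=\nabla\Lambda\cdot\varphi\qquad\text{on }V_0.\tag{3.2}$$
The second bracket therefore equals $\varphi^{\mathsf T}\Lambda''\varphi$. Taking $\alpha=0$ shows that it is non-positive. The Hessian $\Lambda''$ is positive semidefinite, so $\Lambda''\varphi=0$. Hence $\nabla\Lambda$ is constant along every solution of $z'=\varphi(z)$.

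*Step 4: $\Lambda$ vanishes.* The set of minimizers
$$Z=\{\Lambda=0\}=\{\nabla\Lambda=0\}$$
is convex and contains $0$. A polynomial that vanishes on a convex set vanishes on its affine hull, so $Z$ is a linear subspace. By Step 3 it is invariant under the flow of $\varphi$, so $\varphi(Z)\subseteq Z$.

Every derivative $\varphi^{(k)}(0)$ therefore maps $Z^k$ into $Z$. By induction on trees, $Z$ contains all elementary differentials of $\varphi$ at $0$. These span $V_0$ by (B1). Hence $\Lambda=0$, and $f=0$ by (3.2). But the components of $\chi$ are distinct monomials, so $\lambda=0$. This is a contradiction. ∎

We return to finite $r$. Methods that are SSP with the same coefficients $(r,yr)$ can be combined in two ways, both of which preserve the form (2.1).

- They can be composed. The weight vectors multiply and the downwind weights add.
- Their outputs can be combined convexly. The weight vectors and the downwind weights are combined in the same way.

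In both cases the numbers of stages add.

For the next three results, let $y=\tilde m/m$ with positive integers $m,\tilde m$, and put $k=m+\tilde m$. Constants may depend on $p$, $m$ and $\tilde m$.

**Lemma 3.1.** *Let $\alpha\in\mathbb R$, $\beta\ge0$ and $r\ge1$. There is a $k$-stage method, SSP with coefficients $(r,yr)$, whose downwind weight is $2\beta r/\kappa+(-\alpha)_+$ and whose weight vector is*
$$\bigl(-\alpha e_1+\beta e_2+O(\beta/r)\bigr)^{-1}.$$

*Proof.* Let $\Gamma$ consist of $m$ upwind Euler steps of length $\Delta t/r$, followed by $\tilde m$ downwind steps of length $\Delta t/\tilde r$. In units of $\Delta t$, the signed lengths sum to zero and their squares sum to $m\kappa/r^2$. The weight vector of $\Gamma$ is therefore
$$\gamma=-\frac{m\kappa}{2r^2}\,e_2+O(r^{-3}).$$
Put $\mu=2\beta r^2/(m\kappa)$, and let $u_{n+1}=Y$, where
$$Y=u_n+\alpha\Delta t\,F(Y)+\mu\,(\Gamma(Y)-Y).$$
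If $\alpha<0$, use $\widetilde F(Y)$ in the second term. The stages are $Y$ and the $k-1$ intermediate values of $\Gamma$.

For $\alpha\ge0$, the equation reads
$$(1+\alpha r+\mu)Y=u_n+\alpha r\Bigl(Y+\frac{\Delta t}rF(Y)\Bigr)+\mu\,\Gamma(Y).$$
For $\alpha<0$, replace $\alpha r$ by $|\alpha|\tilde r$ and the upwind step by a downwind step. In both cases the method has the form (2.1). Every stage leads to $Y$, in whose equation $u_n$ has a positive coefficient, so the method is SSP.

Its downwind weight is $\mu\tilde m/\tilde r+(-\alpha)_+=2\beta r/\kappa+(-\alpha)_+$. On Butcher's system the equation is $T_b(Y)=u_n$ with $b=-\alpha e_1-\mu\gamma$, which gives the weight vector. ∎

The next lemma is our version of the perturbation argument of [6].

**Lemma 3.2.** *There are constants $s_0,r_0,C_0$ with the following property. If $r\ge r_0$ and $|a-a^*|\le1$, then $a$ is the weight vector of a method with at most $s_0$ stages, SSP coefficients $(r,yr)$, and downwind weight at most $C_0r$.*

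*Proof.* Fix a simplex whose interior contains the closed unit ball about $a^*$. By Theorem 3.1, each vertex arises from $0$ by finitely many convex combinations and maps $J_{\alpha,\beta}$. Replace each such map by the method of Lemma 3.1.

For each vertex this gives an SSP method whose number of stages is independent of $r$ and whose downwind weight is $O(r)$. By continuity of the group operations, its weight vector tends to the vertex as $r\to\infty$. For large $r$, the convex hull of these weight vectors still contains the ball. Take the corresponding convex combination of the methods. ∎

Taking $a=a^*$ already gives methods of order $p$ with $\omega=O(r)$. To obtain the sharp constant, we use Lemma 3.2 only as a small correction.

**Theorem 3.2.** *Let $p\ge2$ and let $y>0$ be rational. There is a constant $L=L(p,y)$ such that*
$$\mathcal C_{s,p}(y,\omega)\ge\Bigl(1-\frac L{\sqrt s}\Bigr)\,s\,(2+\kappa\omega)\qquad\text{whenever }\omega\ge\frac L{\sqrt s}.$$

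*Proof.* Let $n$ be a large integer, $h=n^{-2}$ and $r\ge2n^2$. All estimates below are uniform in such $r$. Consider the one-stage method
$$Y=u+\Bigl(h-\frac1r\Bigr)\Delta t\,F(Y),\qquad u\mapsto Y+\frac{\Delta t}rF(Y).\tag{3.3}$$
It has the form (2.1), since $rhY=u+(rh-1)(Y+\Delta tF(Y)/r)$, and its downwind weight is zero. Its elementary weights are $h(h-1/r)^{|t|-1}$. By (B2) and (B3), the logarithm of its weight vector is
$$he_1+\Bigl(\frac{h^2}2-\frac hr\Bigr)e_2+O(h^3).$$

Put $\beta=n(h^2/2-h/r)$, so that $0\le\beta\le n^{-3}/2$. The composition of $n$ steps (3.3) has logarithm $e_1/n+\beta e_2+O(n^{-5})$. The method of Lemma 3.1 with parameters $(0,\beta)$ has logarithm
$$-\beta e_2+O(\beta^2+\beta/r)=-\beta e_2+O(n^{-5}).$$
By (B2), the composition of these two methods has logarithm $e_1/n+O(n^{-4})$.

Repeat this composition $n$ times. We obtain an SSP method with $n^2+kn$ stages, whose weight vector $a^0$ and downwind weight $\omega_0$ satisfy
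$$|a^0-a^*|\le\theta:=C_1n^{-3},\qquad\omega_0=\frac{2n\beta r}\kappa=\frac1\kappa\Bigl(\frac r{n^2}-2\Bigr).$$
For large $n$ we have $\theta<1$ and $r\ge r_0$. Then Lemma 3.2 applies to
$$a=a^*+\frac{1-\theta}\theta\,(a^*-a^0).$$
Since $(1-\theta)a^0+\theta a=a^*$, the corresponding convex combination of the two methods has order at least $p$. It has at most $n^2+kn+s_0$ stages, and its downwind weight is at most
$$\frac1\kappa\Bigl(\frac r{n^2}-2\Bigr)+\frac{C_2r}{n^3},\qquad C_2=C_0C_1.\tag{3.4}$$

Given a large $s$, take the largest $n$ with $n^2+kn+s_0\le s$, so that $n^2=s-O(\sqrt s)$. Set
$$r=\frac{n^2(2+\kappa\omega)}{1+\kappa C_2/n}.$$
Then (3.4) equals $\omega$, and the requirement $r\ge2n^2$ holds if $\omega\ge2C_2/n$. This proves the theorem for large $s$. Increasing $L$ makes it trivial for the remaining $s$. ∎

**Corollary 3.1.** *Let $p\ge2$. If $1/y$ is an integer, then for every $\omega>0$*
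$$\lim_{s\to\infty}\frac{\mathcal C_{s,p}(y,\omega)}s=2+\Bigl(1+\frac1y\Bigr)\omega .$$
*In particular, the limit is $2(1+\omega)$ when the two forward Euler conditions agree. For every $y>0$,*
$$\lim_{s,\,\omega\to\infty}\frac{\mathcal C_{s,p}(y,\omega)}{s\,\omega}=1+\frac1y .$$

*Proof.* For rational $y$, combine Theorems 2.3 and 3.2. For irrational $y$, the upper bound again follows from Theorem 2.3. Remark 2.2 gives $\mathcal C_{s,p}(y,\omega)\ge\mathcal C_{s,p}(y',\omega)$ for $y'>y$. Apply Theorem 3.2 with rational $y'$, and let $y'$ decrease to $y$. ∎

### 3.1 Monotone two-derivative methods

By Theorem 2.3, no single method (1.2) of order above one is SSP with coefficients $(r,yr)$ for all $r$. The limiting methods of Definition 3.1 do preserve monotonicity for all step sizes, under one more assumption.

Gottlieb, Grant, Hu and Shu [4] consider an approximation $\dot F$ of $F'F$ that satisfies, for some $\tau_0>0$ and all $u$,
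$$\|u-\tau\dot F(u)\|\le\|u\|,\qquad0\le\tau\le\tau_0.\tag{3.5}$$
They obtain unconditionally SSP methods of order up to four. If a downwind operator is also available, every order is possible.

**Corollary 3.2.** *For every $p$ there is a diagonally implicit perturbed two-derivative method of order at least $p$ such that, under (1.1) and (3.5), $\|u_{n+1}\|\le\|u_n\|$ for every $\Delta t>0$.*

*Proof.* By Theorem 3.1, $a^*\in\mathcal S$. Hence there is a method of order at least $p$ whose output is a convex combination of $u_n$ and stages of the form
$$Y=w+\alpha\Delta t\,F(Y)-\beta\Delta t^2\dot F(Y),\qquad\beta\ge0.$$
Here $w$ is a convex combination of $u_n$ and earlier stages, and $F$ is replaced by $\widetilde F$ if $\alpha<0$. For any $N>0$,
$$(1+2N)Y=w+N\Bigl(Y+\frac{\alpha\Delta t}NF(Y)\Bigr)+N\Bigl(Y-\frac{\beta\Delta t^2}N\dot F(Y)\Bigr).$$
For large $N$, convexity together with (1.1) and (3.5) gives $\|Y\|\le\|w\|$. The claim follows by induction over the stages. ∎

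## 4 Conclusion and future work

With a downwind operator, implicit Runge–Kutta methods of every order $p$ preserve monotonicity at any prescribed step size, and $p$ stages suffice. The cost is measured by the downwind weight. For equal forward Euler conditions, the best SSP coefficient per stage tends to $2(1+\omega)$ for every $\omega>0$ and every order $p\ge2$. With a fixed number of stages, stage order $q$ forces $\omega$ to grow at least like $r^{q-1}$, and the collocation methods attain this rate.

We have not determined whether $\mathcal C_{s,p}(y)$ can be infinite for some $s<p$. When $1/y$ is not an integer, our bounds on $\mathcal C_{s,p}(y,\omega)/s$ differ asymptotically by one. The proof of Theorem 3.1 gives no useful value for $s_0$, so short methods with $\omega=O(r)$ remain to be found. We have also not studied A-stability of the underlying methods, or the efficient solution of the stage equations.

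## Appendix A Proof of the lemma in Section 2

*Proof of Lemma 2.1.* We use the classical last-exit decomposition of a Markov chain. Let $i_1$ be the first state entered. Let $i_{l+1}$ be the state entered when the chain leaves $i_l$ for the last time. This gives distinct states $i_1,\dots,i_k$ with $0\le k\le s$, after which the chain stops. We call these $k+1$ transitions, together with their rewards, the *skeleton*.

A trajectory with a given skeleton is obtained by inserting at each $i_l$ a finite sequence of excursions. Here an excursion is a path from $i_l$ to its first return to $i_l$ that avoids $i_1,\dots,i_{l-1}$. This correspondence is a bijection, and the probability of a trajectory is the product of the probabilities of its transitions.

Conditionally on the skeleton, the $k$ sequences are therefore independent. The $l$th sequence consists of $N_l$ independent, identically distributed excursions, where $N_l$ is geometric on $\{0,1,\dots\}$ and independent of them.

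Work conditionally on the skeleton. Let $g_l=\mathbb EN_l$, so that $\operatorname{Var}N_l=g_l+g_l^2$, and let $\zeta_l$ be the reward of one excursion. The total reward of the $l$th sequence has mean $m_l=g_l\,\mathbb E\zeta_l$ and variance
$$g_l\operatorname{Var}\zeta_l+(g_l+g_l^2)(\mathbb E\zeta_l)^2=m_l^2+g_l\,\mathbb E\zeta_l^2\ge m_l^2+\eta|m_l|.$$
The last inequality holds because $\zeta_l$ is an integer when $\eta=1$. If no excursion is possible, the mean and variance are both zero.

The rewards of the skeleton sum to at most $s$. Hence the conditional mean $x$ of $X$ satisfies $\sum_l|m_l|\ge(x-s)_+$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}(X\mid\text{skeleton})\ge\sum_{l=1}^k\bigl(m_l^2+\eta|m_l|\bigr)\ge\psi(x).$$
The function $\psi$ is convex. The law of total variance and Jensen's inequality now give $\operatorname{Var}X\ge\mathbb E\psi(x)\ge\psi(\mathbb EX)$. ∎

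## References

[1] D. Aldous and L. Shepp. The least variable phase type distribution is Erlang. *Stochastic Models* 3 (1987).

[2] J. C. Butcher. An algebraic theory of integration methods. *Math. Comp.* 26 (1972).

[3] S. Gottlieb, Z. Grant, L. Horesh, L. Lóczi, A. Shinnar and B. Trager. A stability order barrier and SSP bound for Runge–Kutta methods with non-negative coefficients: AI-assisted proofs. arXiv:2611.07981 (2026).

[4] S. Gottlieb, Z. J. Grant, J. Hu and R. Shu. High order strong stability preserving multiderivative implicit and IMEX Runge–Kutta methods with asymptotic preserving properties. *SIAM J. Numer. Anal.* 60 (2022).

[5] Y. Hadjimichael. *Perturbed Strong Stability Preserving Time-Stepping Methods for Hyperbolic PDEs*. PhD thesis, KAUST, 2017.

[6] Y. Hadjimichael and D. I. Ketcheson. Strong-stability-preserving additive linear multistep methods. arXiv:1601.03637 (2016).

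[7] E. Hairer, C. Lubich and G. Wanner. *Geometric Numerical Integration*, 2nd ed. Springer, 2006.

[8] I. Higueras. Strong stability for additive Runge–Kutta methods. *SIAM J. Numer. Anal.* 44 (2006).

[9] I. Higueras, D. I. Ketcheson and T. A. Kocsis. Optimal monotonicity-preserving perturbations of a given Runge–Kutta method. *J. Sci. Comput.* 76 (2018).

[10] V. Jurdjevic. *Geometric Control Theory*. Cambridge University Press, 1997.

[11] D. I. Ketcheson. Step sizes for strong stability preservation with downwind-biased operators. *SIAM J. Numer. Anal.* 49 (2011).

[12] D. I. Ketcheson, C. B. Macdonald and S. Gottlieb. Optimal implicit strong stability preserving Runge–Kutta methods. *Appl. Numer. Math.* 59 (2009).

[13] J. F. B. M. Kraaijevanger. Contractivity of Runge–Kutta methods. *BIT* 31 (1991).

[14] C.-W. Shu and S. Osher. Efficient implementation of essentially non-oscillatory shock-capturing schemes. *J. Comput. Phys.* 77 (1988).

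[15] M. N. Spijker. Contractivity in the numerical solution of initial value problems. *Numer. Math.* 42 (1983).

[16] M. Telek. The minimal coefficient of variation of discrete phase type distributions. In *Advances in Algorithmic Methods for Stochastic Models*, Notable Publications, 2000.

[17] Z. Weng, H. Yu and Q. Zhu. Phase-type representations for strong stability preserving Runge–Kutta methods. arXiv:2610.37425 (2026).
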